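# A short proof of the $\mathcal S^p$-differentiability of functions of unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coine proved that if $f$ is $n$ times differentiable on the unit circle and $f^{(n)}$ is bounded, then $f$ maps $n$ times $\mathcal S^p$-differentiable paths of unitaries to $n$ times $\mathcal S^p$-differentiable paths, for $1<p<\infty$. We give a short direct proof. The divided difference $f^{[n]}$ may be discontinuous, but it becomes continuous once one node is fixed, and in a difference quotient one unitary is always fixed. We also remove the dependence on the higher order estimates of Potapov, Skripka and Sukochev. The only deep result used is the first order Lipschitz estimate in $\mathcal S^p$.

## 1. Introduction

Let $\mathcal H$ be a separable complex Hilbert space, $\mathcal U$ its unitary group with the norm topology, and $\mathcal S^p$ its Schatten classes. Let $D^n$ be the space of $n$ times differentiable functions $f:\mathbb T\to\mathbb C$ with $f^{(n)}$ bounded. Derivatives are taken with respect to $z\in\mathbb T$. We write $(U)^k$ for $k$ copies of $U$. Divided differences $f^{[m]}$ and multiple operator integrals $\Gamma$ are recalled in Section 2.

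**Theorem** (Coine [C2, Theorem 5.1]). *Let $1<p<\infty$, $n\ge1$ and $f\in D^n$. Let $U:\mathbb R\to\mathcal U$ be such that $\tilde U(t)=U(t)-U(0)$ is an $n$ times differentiable $\mathcal S^p$-valued function. Then $\varphi(t)=f(U(t))-f(U(0))$ is an $n$ times differentiable $\mathcal S^p$-valued function, and for $1\le k\le n$ and $t\in\mathbb R$,*

$$
\varphi^{(k)}(t)=\sum_{m=1}^k\ \sum_{\substack{l_1,\dots,l_m\ge1\\ l_1+\dots+l_m=k}}\frac{k!}{l_1!\cdots l_m!}\;\Gamma^{(U(t))^{m+1}}(f^{[m]})\big(\tilde U^{(l_1)}(t),\dots,\tilde U^{(l_m)}(t)\big).\tag{1}
$$

### Previous work

For $f\in C^n(\mathbb T)$ the theorem is due to Chattopadhyay, Coine, Giri and Pradhan [CCGP1], following the selfadjoint results of Le Merdy and Skripka [LS]. The difficulty in general is that $f^{(n)}$ cannot be approximated uniformly by continuous functions.

For selfadjoint paths $A+tK$, this difficulty was overcome by Kissin, Potapov, Shulman and Sukochev [KPSS] when $n=1$, and by Coine [C1] for all $n$. Both approximate $K$ by operators $\mathrm i[A,Y]+Z$ with $Z$ commuting with $A$.

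The proof in [C2] extends [C1] to nonlinear paths and transfers it by the Cayley transform to unitaries with a spectral gap. It then removes the gap by compressing a logarithm of the path to spectral subspaces, with estimates on all the derivatives. It also uses the $C^n$ theorem and the unitary version [S] of the multilinear estimates of Potapov, Skripka and Sukochev [PSS].

I know of no other proof of the theorem. The recent treatments [CCGP2] and [N] assume that $f^{(n)}$ is continuous.

### What is new

The statement is Coine's. The proof has two new ingredients.

1. **A continuity lemma** (Lemma 3). For $f\in D^n$, the integral $\Gamma^{W_0,\dots,W_{n-1},V}(f^{[n]})(X_1,\dots,X_n)$ is continuous in $W_0,\dots,W_{n-1}$ when $V$ is fixed. The theorem then follows from the product rule. This replaces the selfadjoint theorem, the $C^n$ theorem, the commutator decomposition, the Cayley transform and the approximation of the path.
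2. **An elementary derivation of the required multilinear bound** from the first order Lipschitz estimate (Section 4). This replaces [PSS] and [S].

A reader who accepts the known bound for trigonometric polynomials, as [C2] does, can stop at the end of Section 3.

## 2. Background

The letter $C$ denotes constants depending only on $n$ and $p$.

**Divided differences.** Put $\delta_\mu f(z)=(f(z)-f(\mu))/(z-\mu)$ for $z\ne\mu$, and $\delta_\mu f(\mu)=f'(\mu)$. Then $f^{[0]}=f$ and

$$f^{[n]}(\lambda_0,\dots,\lambda_n)=(\delta_{\lambda_1}\cdots\delta_{\lambda_n}f)(\lambda_0).$$

We use the following standard algebraic facts. The function $f^{[n]}$ is symmetric. At fixed nodes it is a linear combination of the numbers $f^{(k)}(\lambda_i)$, $k\le n$, with coefficients independent of $f$. If $f$ is a trigonometric polynomial, so are $\delta_\mu f$ and $f^{[n]}$. Finally, if $\hat\lambda_i$ denotes the tuple $\lambda=(\lambda_0,\dots,\lambda_n)$ with $\lambda_i$ omitted, then

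$$(\lambda_{i-1}-\lambda_i)f^{[n]}(\lambda)=f^{[n-1]}(\hat\lambda_i)-f^{[n-1]}(\hat\lambda_{i-1}).\tag{2}$$

**Multiple operator integrals.** We use the same definition as [C2], from [CLS, Section 3]. Given unitaries $U_0,\dots,U_n$, each bounded Borel function $\phi$ on $\mathbb T^{n+1}$ defines an $n$-linear map

$$\Gamma(\phi)=\Gamma^{U_0,\dots,U_n}(\phi):(\mathcal S^2)^n\to\mathcal S^2$$

of norm at most $\|\phi\|_\infty$. The assignment $\phi\mapsto\Gamma(\phi)$ is the weak\* continuous linear extension of

$$\Gamma(a_0\otimes\dots\otimes a_n)(X_1,\dots,X_n)=a_0(U_0)X_1a_1(U_1)\cdots X_na_n(U_n)\tag{3}$$

to $L^\infty$ of the product of the scalar spectral measures. For $n=0$ we read $\Gamma^U(\phi)=\phi(U)$.

Weak\* continuity has two immediate consequences. First, if $\phi_j\to\phi$ boundedly and pointwise, then $\Gamma(\phi_j)(X)\to\Gamma(\phi)(X)$ weakly in $\mathcal S^2$, where $X=(X_1,\dots,X_n)$. Second, for bounded Borel $a$,

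$$\Gamma\big(\phi\cdot a(\lambda_n)\big)(X_1,\dots,X_n)=\Gamma(\phi)\big(X_1,\dots,X_na(U_n)\big),\tag{4}$$

since this holds for elementary tensors.

When $\Gamma(\phi)$ is bounded for the $\mathcal S^p$ norms on finite rank operators, it is extended to $(\mathcal S^p)^n$ by density.

**The Lipschitz estimate.** We use the theorem of Potapov and Sukochev [PS] in the unitary form of Ayre, Cowling and Sukochev [ACS, Theorem 2]. For $1<p<\infty$ there is a constant $d_p$ such that

$$\|h(U)-h(V)\|_p\le d_p\operatorname{Lip}(h)\,\|U-V\|_p\tag{L}$$

for every Lipschitz $h:\mathbb T\to\mathbb C$ and all unitaries with $U-V\in\mathcal S^p$.

The following bound is known ([S]; see [CCGP1, Theorem 2.3]). We deduce it from (L) in Section 4.

**Proposition A.** *Let $1<p<\infty$ and $n\ge 1$. For every trigonometric polynomial $f$, all unitaries $U_i$ and all $X_i\in\mathcal S^p$,*

$$\big\|\Gamma^{U_0,\dots,U_n}(f^{[n]})(X_1,\dots,X_n)\big\|_p\le C\|f^{(n)}\|_\infty\|X_1\|_p\cdots\|X_n\|_p.\tag{5}$$

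## 3. Proof of the theorem

Throughout this section $n\ge1$, $1<p<\infty$ and $f\in D^n$. Note that $D^n\subset D^m$ for $m\le n$.

### Fixing one node

The first lemma is a form of a classical fact about Taylor remainders (compare [W]). Its proof does not need continuity of $f^{(n)}$.

**Lemma 1.** *For every $\mu\in\mathbb T$ we have $\delta_\mu f\in C^{n-1}(\mathbb T)$ and $\|(\delta_\mu f)^{(n-1)}\|_\infty\le C\|f^{(n)}\|_\infty$. Consequently $\|f^{[n]}\|_\infty\le C\|f^{(n)}\|_\infty$, and $f^{[n]}(\,\cdot\,,\mu)$ is continuous on $\mathbb T^n$.*

*Proof.* A polynomial $P$ of degree at most $n$ satisfies $(\delta_\mu P)^{(n-1)}=P^{(n)}/n$. For the first assertion we may therefore subtract the Taylor polynomial at $\mu$, which at most doubles $\|f^{(n)}\|_\infty$, and assume that $f(\mu)=\dots=f^{(n)}(\mu)=0$.

For $0\le k<n$, the ratio $|f^{(k)}(z)|/|z-\mu|^{n-k}$ is then at most $C\|f^{(n)}\|_\infty$ and tends to $0$ as $z\to\mu$. For $k=n-1$, the bound is the mean value inequality and the limit is the definition of $f^{(n)}(\mu)=0$. Smaller $k$ follow by integrating along the shorter arc from $\mu$ to $z$.

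By Leibniz's rule, the same two statements hold for $|g^{(k)}(z)|/|z-\mu|^{n-1-k}$, where $g(z)=f(z)/(z-\mu)$. So $g,\dots,g^{(n-1)}$ are continuous off $\mu$ and tend to $0$ at $\mu$. Since $\delta_\mu f(\mu)=0$, the first assertion follows. Iterating it gives the bound on $f^{[n]}$.

Finally, $f^{[n]}(\,\cdot\,,\mu)=(\delta_\mu f)^{[n-1]}$. Approximate $\delta_\mu f$ in $C^{n-1}$ by trigonometric polynomials. The bound at order $n-1$ shows that $(\delta_\mu f)^{[n-1]}$ is a uniform limit of continuous functions. ∎

### The perturbation formula

The next lemma is in [C2, Section 3]. We obtain both of its parts from one limit, using a variant of the averages in [C2, Lemma 2.2].

**Lemma 2.** *The bound (5) holds for $f\in D^n$. Moreover, if $U,V\in\mathcal U$, $U-V\in\mathcal S^p$ and $X\in(\mathcal S^p)^{n-1}$, then*

$$
\begin{aligned}
&\Gamma^{(U)^n}(f^{[n-1]})(X)-\Gamma^{(V)^n}(f^{[n-1]})(X)\\
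&\qquad=\sum_{i=1}^n\Gamma^{(U)^i,(V)^{n+1-i}}(f^{[n]})(X_1,\dots,X_{i-1},U-V,X_i,\dots,X_{n-1}).
\end{aligned}\tag{6}
$$

*Proof.* First let $f$ be a trigonometric polynomial, so that (3) defines the integrals for all bounded arguments. In the $i$th term of (6), we may replace $U-V$ by the identity operator if we multiply the symbol by $\lambda_{i-1}-\lambda_i$. By (2), that term is $G_i-G_{i-1}$, where $G_i=\Gamma^{(U)^i,(V)^{n-i}}(f^{[n-1]})(X)$. The sum telescopes, which proves (6).

For $f\in D^n$, put $\zeta_j=e^{\mathrm i/j}$ and average along the short arc:

$$g_j(z)=\frac1{\zeta_j-1}\int_1^{\zeta_j}w^{-n}f(wz)\,dw .$$

Then $g_j\to f$ in $C^{n-1}$. Also $g_j^{(n-1)}(z)=(\zeta_j-1)^{-1}\int_z^{\zeta_jz}f^{(n-1)}(u)\,du/u$, so

$$g_j^{(n)}(z)=\frac{f^{(n-1)}(\zeta_jz)-f^{(n-1)}(z)}{\zeta_jz-z}.$$

This function is continuous, is bounded by $\frac\pi2\|f^{(n)}\|_\infty$, and tends to $f^{(n)}$ at every point.

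Choose trigonometric polynomials $f_j$ with $\|f_j-g_j\|_{C^n}\to0$. For $m\le n$ we have $f_j^{[m]}\to f^{[m]}$ pointwise, and boundedly by Lemma 1. Hence

$$\Gamma(f_j^{[m]})(Y)\to\Gamma(f^{[m]})(Y)\quad\text{in the weak operator topology}$$

for every $m$-tuple $Y$ of finite rank operators. The $\mathcal S^p$ norm is lower semicontinuous in this topology, so Proposition A gives (5) for $f$. The maps involved are thus uniformly bounded on $(\mathcal S^p)^m$, and the convergence extends to all $Y\in(\mathcal S^p)^m$. So (6) passes from $f_j$ to $f$. ∎

### The continuity lemma

In every term on the right of (6), the last unitary is $V$. The following lemma is therefore all that we need to take limits of difference quotients. For jointly continuous symbols and $p=2$, compare [CCGP1, Proposition 2.4].

**Lemma 3.** *Fix $V\in\mathcal U$. The map*

$$(W,X)\longmapsto\Gamma^{W_0,\dots,W_{n-1},V}(f^{[n]})(X_1,\dots,X_n)$$

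*is continuous from $\mathcal U^n\times(\mathcal S^p)^n$ to $\mathcal S^p$.*

*Proof.* The bound (5) is uniform in $W$. It therefore suffices to fix $X_1,\dots,X_n$ of finite rank and prove continuity of $\Phi(W)=\Gamma^{W,V}(f^{[n]})(X)$.

Let $\phi_N$ be the $N$th Fejér mean of $f^{[n]}$ in the first $n$ variables only. It is a finite sum

$$\phi_N(\lambda_0,\dots,\lambda_{n-1},\mu)=\sum_k\lambda_0^{k_0}\cdots\lambda_{n-1}^{k_{n-1}}\,c_{N,k}(\mu)$$

with bounded Borel coefficients $c_{N,k}$. So

$$\Phi_N(W):=\Gamma^{W,V}(\phi_N)(X)=\sum_kW_0^{k_0}X_1\cdots W_{n-1}^{k_{n-1}}X_n\,c_{N,k}(V)$$

is continuous from $\mathcal U^n$ to $\mathcal S^2$. Put

$$\varepsilon_N(\mu)=\sup_{\lambda\in\mathbb T^n}\big|f^{[n]}(\lambda,\mu)-\phi_N(\lambda,\mu)\big|\le2\|f^{[n]}\|_\infty .$$

By Lemma 1, $f^{[n]}(\,\cdot\,,\mu)$ is continuous. The supremum can thus be taken over a countable dense set, so $\varepsilon_N$ is Borel. By Fejér's theorem, $\varepsilon_N(\mu)\to0$ for every $\mu$.

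Write $f^{[n]}-\phi_N=\psi_N\cdot\varepsilon_N(\mu)$ with $\psi_N$ Borel and $|\psi_N|\le1$. By (4),

$$\|\Phi(W)-\Phi_N(W)\|_2\le\|X_1\|_2\cdots\|X_{n-1}\|_2\,\|X_n\varepsilon_N(V)\|_2 .$$

The right side does not depend on $W$. It tends to $0$ by dominated convergence, because $\|X_n\varepsilon_N(V)\|_2^2=\int\varepsilon_N^2\,d\rho$ for the finite measure $\rho(\Omega)=\|X_n\chi_\Omega(V)\|_2^2$. Thus $\Phi$ is a uniform limit of continuous maps into $\mathcal S^2$. This proves the lemma for $p\ge2$.

If $p<2$, choose $1<q<p$ and write $1/p=(1-s)/q+s/2$ with $0<s<1$. By (5), $\Phi$ is bounded in $\mathcal S^q$. Hölder's inequality $\|T\|_p\le\|T\|_q^{1-s}\|T\|_2^s$ then gives continuity in $\mathcal S^p$. ∎

### Conclusion

Write $T_m(t)=\Gamma^{(U(t))^{m+1}}(f^{[m]})$. Let $0\le m<n$, and let $X_1,\dots,X_m:\mathbb R\to\mathcal S^p$ be differentiable. We claim that, in $\mathcal S^p$,

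$$
\begin{aligned}
\frac d{dt}\,T_m(X_1,\dots,X_m)={}&\sum_{i=1}^mT_m(X_1,\dots,X_i',\dots,X_m)\\
&+\sum_{i=1}^{m+1}T_{m+1}(X_1,\dots,X_{i-1},\tilde U',X_i,\dots,X_m).
\end{aligned}\tag{7}
$$

For $m=0$ this means $\varphi'=T_1(\tilde U')$. Note that $\varphi$ takes values in $\mathcal S^p$ by the case $n=1$ of (6).

The difference quotient at a point $s$ is

$$\frac{T_m(s)(X(t))-T_m(s)(X(s))}{t-s}+\frac{T_m(t)-T_m(s)}{t-s}\,(X(t)).$$

Since $T_m(s)$ is a fixed bounded multilinear map, the first term tends to the first sum in (7) as $t\to s$. By (6), the second term equals

$$\sum_{i=1}^{m+1}\Gamma^{(U(t))^i,(U(s))^{m+2-i}}(f^{[m+1]})\Big(X_1(t),\dots,X_{i-1}(t),\frac{U(t)-U(s)}{t-s},X_i(t),\dots,X_m(t)\Big).$$

By Lemma 3 with $V=U(s)$, it tends to the second sum. This proves (7), and in particular (1) for $k=1$.

Suppose that (1) holds for some $k<n$. Every term can be differentiated by (7), which either raises one index $l_i$ by $1$ or inserts a new index equal to $1$. A tuple $(l_1,\dots,l_m)$ with sum $k+1$ therefore arises once for each position $i$: it comes from the tuple obtained by lowering $l_i$ by $1$, and deleting it if it becomes $0$. Its coefficient is

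$$\sum_{i=1}^m\frac{k!\,l_i}{l_1!\cdots l_m!}=\frac{(k+1)!}{l_1!\cdots l_m!}.$$

This is (1) for $k+1$, and the theorem is proved. ∎

## 4. Proposition A from the Lipschitz estimate

This section uses only (L) and Lemma 1. The estimates of [PSS] and [S] are on the Hölder scale $1/p=\sum 1/p_i$, and we do not reprove them. The weaker bound (5) has room to spare in the exponents when $n\ge2$. This permits a bisection argument of the kind used by Young [Y] and by Christ and Kiselev [CK].

For a trigonometric polynomial, the left side of (5) is continuous in the unitaries. So we may assume that $U_0,\dots,U_n$ have finite, pairwise disjoint spectra, with union $\sigma$. If $E_i$ is the spectral measure of $U_i$, then

$$\Gamma(\phi)(X)=\sum_{\lambda\in\sigma^{n+1}}\phi(\lambda)\,E_0(\lambda_0)X_1E_1(\lambda_1)\cdots X_nE_n(\lambda_n).$$

### The case $n=1$

For $U,V$ with finite disjoint spectra and any Lipschitz $h$, we show that

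$$\|\Gamma^{U,V}(h^{[1]})(X)\|_p\le2d_p\operatorname{Lip}(h)\|X\|_p.\tag{8}$$

This is the standard passage to commutators (see [AP]). Put $Y=\Gamma^{U,V}\big((\lambda_0-\lambda_1)^{-1}\big)(X)$. Then $UY-YV=X$ and $h(U)Y-Yh(V)=\Gamma^{U,V}(h^{[1]})(X)$. Let

$$W=\begin{pmatrix}U&0\\0&V\end{pmatrix},\qquad A=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.$$

Apply (L) to $e^{\mathrm itA}We^{-\mathrm itA}$ and $W$, divide by $|t|$, and let $t\to0$. This gives

$$\|[h(W),A]\|_p\le d_p\operatorname{Lip}(h)\|[W,A]\|_p.$$

One entry of $[h(W),A]$ is $h(U)Y-Yh(V)$, and the nonzero entries of $[W,A]$ are $X$ and $VX^*U$. This proves (8), and hence (5) for $n=1$.

### The induction step

Let $n\ge2$ and assume Proposition A at order $n-1$. Put $p_0=p/(p-1)$ and $p_1=\dots=p_n=p$, so that

$$\theta:=\sum_{k=0}^n\frac1{p_k}=1+\frac{n-1}p>1 .$$

Assume $\|f^{(n)}\|_\infty\le1$, and take $X_0,\dots,X_n$ with $\|X_k\|_{p_k}\le1$. Indices are read modulo $n+1$. For $R\subset\sigma^{n+1}$ and $K\subset\sigma$, define

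$$
\Lambda(R)=\sum_{\lambda\in R}f^{[n]}(\lambda)\operatorname{Tr}\big(X_0E_0(\lambda_0)X_1E_1(\lambda_1)\cdots X_nE_n(\lambda_n)\big),
$$

$$
\omega(K)=\sum_{k=0}^n\|E_{k-1}(K)X_kE_k(K)\|_{p_k}^{p_k}\le n+1 .
$$

By duality, we must prove that $|\Lambda(\sigma^{n+1})|\le C$.

The function $\omega$ is superadditive: $\omega(J)+\omega(J')\le\omega(J\cup J')$ for disjoint $J,J'$. Indeed, for projections $P\perp P'$ and $Q\perp Q'$, and $r\ge1$,

$$\|PXQ\|_r^r+\|P'XQ'\|_r^r=\|PXQ+P'XQ'\|_r^r\le\|(P+P')X(Q+Q')\|_r^r .$$

The inequality holds because $PXQ+P'XQ'$ is the average of the two operators $(P\pm P')X(Q\pm Q')$, which have the same norm.

Call disjoint sets $J,J'\subset\sigma$ *separated* if there is $c\in\mathbb T$ such that

$$\max(|x-c|,|y-c|)\le|x-y|\qquad(x\in J,\ y\in J').$$

This holds whenever $J$ and $J'$ lie in the two closed arcs of length $2\pi/3$ on either side of a point $c$.

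**Claim.** *Let $K_0,\dots,K_n\subset K\subset\sigma$. If $K_{i-1}$ and $K_i$ are separated for some $1\le i\le n$, then $|\Lambda(K_0\times\dots\times K_n)|\le C\omega(K)^\theta$.*

*Proof.* We insert the separating point $c$ as a node. Identities of this type also underlie [PSS] and [CR].

The trigonometric polynomial $g=\delta_cf$ satisfies $\|g^{(n-1)}\|_\infty\le C$ by Lemma 1. Let $\nu$ denote the nodes other than $\lambda_{i-1}$ and $\lambda_i$. By (2) and symmetry,

$$(x-c)\,g^{[n-1]}(x,\nu)=f^{[n-1]}(x,\nu)-f^{[n-1]}(c,\nu).$$

Subtracting the cases $x=\lambda_{i-1}$ and $x=\lambda_i$ gives

$$f^{[n]}(\lambda)=a\,g^{[n-1]}(\hat\lambda_i)+(1-a)\,g^{[n-1]}(\hat\lambda_{i-1}),\qquad a=\frac{\lambda_{i-1}-c}{\lambda_{i-1}-\lambda_i}.\tag{9}$$

On $K_{i-1}\times K_i$ we have $a=h^{[1]}$, where $h(z)=z-c$ on $K_{i-1}$ and $h=0$ on $K_i$. By separation, $h$ is $1$-Lipschitz on $K_{i-1}\cup K_i$. Extending its real and imaginary parts makes it a $2$-Lipschitz function on $\mathbb T$.

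Put $Y_k=E_{k-1}(K_{k-1})X_kE_k(K_k)$ and $Z=\Gamma^{U_{i-1},U_i}(h^{[1]})(Y_i)$. Then $\|Z\|_p\le C\|Y_i\|_p$ by (8), and

$$\Lambda(K_0\times\dots\times K_n)=\operatorname{Tr}\big(Y_0\,\Gamma(f^{[n]})(Y_1,\dots,Y_n)\big).$$

Substitute (9). The factor $a$ replaces $Y_i$ by $Z$, and the factor $1-a$ replaces it by $Y_i-Z$. Now sum over $\lambda_i$ in the first term and over $\lambda_{i-1}$ in the second. We obtain two traces of the same form, of order $n-1$ and with symbol $g^{[n-1]}$:

- In the first, $U_i$ is omitted and the pair $Y_i,Y_{i+1}$ becomes the single operator $ZY_{i+1}\in\mathcal S^{p_{i+1}}$.
- In the second, $U_{i-1}$ is omitted and the pair $Y_{i-1},Y_i$ becomes $Y_{i-1}(Y_i-Z)\in\mathcal S^{p_{i-1}}$.

In both traces, the operator outside $\Gamma$ lies in $\mathcal S^{p_0}$ and the $n-1$ arguments lie in $\mathcal S^p$. The operator norms of $Z$ and $Y_i-Z$ are at most $C\|Y_i\|_p$. So the induction hypothesis bounds both traces by

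$$C\prod_{k=0}^n\|Y_k\|_{p_k}\le C\omega(K)^\theta .$$

This proves the claim. ∎

Suppose that $K$ is the union of three pairwise separated, possibly empty, sets $J_1,J_2,J_3$. Split $K^{n+1}$ into $3^{n+1}$ products. The claim applies to all of them except $J_1^{n+1}$, $J_2^{n+1}$ and $J_3^{n+1}$. Hence, for a constant $B=B(n,p)$,

$$|\Lambda(K^{n+1})|\le\sum_{r=1}^3|\Lambda(J_r^{n+1})|+B\,\omega(K)^\theta.\tag{10}$$

Put $M=B/(1-2^{1-\theta})$. We show by induction on the cardinality of $K$ that

$$|\Lambda(K^{n+1})|\le M\omega(K)^\theta\quad\text{whenever $K\subset\sigma$ lies in an arc of length }2\pi/3.\tag{11}$$

This is trivial for empty $K$. Otherwise, order $K$ along the arc, and let $c$ be its first point with $\omega(K_{\le c})\ge\omega(K)/2$. Then $\omega(K_{<c})\le\omega(K)/2$ by the choice of $c$, and $\omega(K_{>c})\le\omega(K)/2$ by superadditivity.

The sets $K_{<c}$, $\{c\}$ and $K_{>c}$ are pairwise separated. Also $\Lambda(\{c\}^{n+1})=0$, because the spectra are disjoint. So (10) and the induction hypothesis give

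$$|\Lambda(K^{n+1})|\le(2^{1-\theta}M+B)\,\omega(K)^\theta=M\omega(K)^\theta ,$$

which is (11).

Finally, cut $\mathbb T$ into three half-open arcs of length $2\pi/3$. Any two are adjacent, so they divide $\sigma$ into three pairwise separated sets. By (10) and (11),

$$|\Lambda(\sigma^{n+1})|\le(3M+B)(n+1)^\theta .$$

This proves Proposition A. ∎
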